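\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{quotthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\del}{\partial}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}

\begin{document}

\title[Taut foliations in surface bundles]{Taut foliations in surface bundles by twisting inside leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kalelkar and Roberts: if a compact orientable 3-manifold fibers over the circle with fiber of positive genus, then every boundary multislope near that of the fiber is realized by a transversely oriented taut foliation. The foliations come from representations into the universal cover of $\PSL$. The monodromy is inserted afterwards, by Dehn twisting along annuli that lie in leaves. No branched surfaces, laminations or contact structures are used.
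\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Alexander \cite{Alex}, each closed orientable 3-manifold is a Dehn filling of a mapping torus
$$M_h=F\times[0,1]/(x,1)\sim(h(x),0),$$
where $F$ is a compact oriented surface with boundary and $h$ preserves orientation. One way to find taut foliations in closed manifolds is therefore to build them in $M_h$ and control them along the boundary.

The fibration itself extends over just one filling. When $F$ has positive genus and connected boundary, Roberts \cite{Ro,R2} obtained taut foliations for an interval of slopes about the slope of the fiber. Kalelkar and Roberts \cite[Theorem 1.1]{KR} extended this to any number of boundary components. We give a new proof of their theorem, in the following form. Terms are defined in Section~\ref{prelims}.

\begin{theorem}\label{Main}
Let $M$ be a compact orientable 3-manifold with nonempty boundary that fibers over $S^1$ with fiber of positive genus. There is a neighborhood $\mathcal U$ of the multislope of the fibration such that, for each $s\in\mathcal U$, the fibration can be deformed to a transversely oriented taut foliation realizing $s$. After shrinking $\mathcal U$, the tangent planes of these foliations can be taken as close as we please to those of the fibration.
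\end{theorem}

The multislope need not be rational, and the monodromy may permute the boundary components of the fiber. Capping off gives the statement for closed manifolds.

\begin{corollary}\label{Maincor}
The Dehn filling of $M$ along any rational multislope in $\mathcal U$ contains a transversely oriented taut foliation.
\end{corollary}

Here is the idea. If $h$ is a product of Dehn twists, then $M_h$ is obtained from $F\times S^1$ by cutting along some horizontal annuli and regluing by twists. A foliation tangent to those annuli survives this operation, so it is enough to foliate $F\times S^1$. We first tilt the product foliation so that the annuli stay in leaves and acquire hyperbolic holonomy. Hyperbolic fixed points persist, so we may then perturb the holonomy until each boundary curve of $F$ acts by a prescribed small rotation. This only requires writing a rotation as a commutator, which takes one handle of $F$.

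The proof in \cite{KR} uses the generators of Gervais \cite{Ge} to build a branched surface from sequences of arcs. It then obtains laminations from Li's theory of laminar branched surfaces \cite{Li0,Li}. There is also a route through contact geometry. The existence of foliations in nearby fillings follows from Massoni's theorem on transverse surgeries \cite{Ma}, and, with control on the boundary, from the Dehn filling theorem of Massoni and Zung \cite{MZ}. These results apply far beyond fibrations, but they rest on the Eliashberg--Thurston approximation theorem and on its difficult converse. Apart from elementary topology and calculus, the proof below uses only the generation of mapping class groups by Dehn twists.

The separate ingredients are classical. Trading a Dehn twist for a surgery goes back to Lickorish \cite{Lic}. Twisting inside a leaf appears, for example, in \cite{MT}, and surgery on curves in successive fibers is used in \cite{BBMY} to construct Anosov flows. Commutators are the standard tool for foliating circle bundles \cite{Wood,EHN}. Lemma~\ref{lem:develop} is a relative form of the Ehresmann--Thurston principle (see \cite{Go}), which we prove directly. What we believe to be new is their combination, in which hyperbolic holonomy keeps the twisting annuli inside leaves while the boundary slopes move.

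We do not recover the particular branched surface of \cite{KR}, or the explicit intervals of slopes read off from it. On the other hand, our neighborhood does not depend on the exponents of the twists. Section~\ref{Example} illustrates this on the examples of Baldwin and Etnyre \cite{BE}.

\section{Preliminaries}\label{prelims}

Throughout, $M=M_h$, where $F$ is connected, has genus $g\ge1$ and has nonempty boundary, and $h$ is an orientation preserving diffeomorphism. Every connected $M$ as in Theorem~\ref{Main} has this form.

\subsection{Foliations}
Our foliations have codimension one and are transverse to the boundary. As in \cite{KR}, they are $C^0$ foliations with a continuous tangent plane field; their leaves will be smooth. A foliation is \emph{taut} if some simple closed transversal meets all of its leaves. A \emph{deformation} is a path of foliations whose tangent plane fields vary continuously.

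\subsection{Multislopes}
Let $T^1,\dots,T^k$ be the boundary tori of $M$. On $T^j$ choose a component $\lambda^j$ of $\del F$, with its boundary orientation, and a dual curve $\mu^j$ whose projection to the base circle has positive degree. A foliation of $M$ \emph{realizes the multislope} $s=(s_1,\dots,s_k)\in\R^k$ if its restriction to each $T^j$ is defined by a smooth, closed, nowhere zero 1-form whose class vanishes on $\lambda^j+s_j\mu^j$. When $s_j$ is rational the periods of this form are discrete, so $T^j$ is foliated by parallel simple closed curves of slope $s_j$. The fibration realizes $0$. Theorem~\ref{Main} does not depend on the choice of the $\mu^j$.

\subsection{Projective transformations}
Identify $\R/\Z$ with $\R P^1$ by $t\mapsto[\cos\pi t:\sin\pi t]$. Let $G$ be the group of all lifts to $\R$ of elements of $\PSL$. It consists of increasing diffeomorphisms of $\R$, and we use two of its one-parameter subgroups.
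\begin{itemize}
\item The translation $R_u(t)=t+u$ lifts the rotation matrix of angle $\pi u$. It is central in $G$ when $u\in\Z$.
\item The time-$a$ map $E_a$ of the vector field $\frac1{2\pi}\sin(2\pi t)\,\del_t$ lifts the matrix $\operatorname{diag}(e^{-a/2},e^{a/2})$. It fixes every integer, with derivative $e^a$.
\end{itemize}

\begin{lemma}\label{lem:commutator}
Let $a,b\in\R$ with $a\neq0$. There are smooth paths $X_u,Y_u$ in $G$, defined for $u$ near $0$, with $X_0=E_a$, $Y_0=E_b$ and $X_uY_uX_u^{-1}Y_u^{-1}=R_u$.
\end{lemma}

\begin{proof}
Put $X_u=R_{u/2}E_a$. Its matrix has trace $2\cos(\pi u/2)\cosh(a/2)$, which is even in $u$ and exceeds $2$ for small $u$. Diagonalizing and lifting to $G$, we get $X_u=C_uE_{a(u)}C_u^{-1}$, where $C_u$ is a smooth path with $C_0=1$, and $a(u)$ is an even function with $a(0)=a$. Put $Y_u=C_{-u}E_bC_u^{-1}$. Then
$$Y_uX_uY_u^{-1}=C_{-u}E_{a(u)}C_{-u}^{-1}=X_{-u},$$
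so the commutator is $X_uX_{-u}^{-1}=R_u$.
\end{proof}

\subsection{Generators}\label{generators}
We use the following form of the Dehn--Lickorish theorem; see \cite[Theorem 4.11]{FM}. Isotopies need not fix $\del F$ pointwise.

\begin{quotthm}
If $F$ has positive genus, an orientation preserving diffeomorphism of $F$ that takes each boundary component to itself is isotopic to a product of powers of Dehn twists about nonseparating simple closed curves.
\end{quotthm}

Cut $F$ along a circle into a surface $Q$ of genus $g$ with one boundary component and a planar surface $P\supset\del F$. Choose a diffeomorphism $\sigma$ of $F$ that is the identity near $Q$ and permutes the components of $\del F$ as $h$ does. (If $h$ preserves each component, take $\sigma$ to be the identity.) Applying the theorem to $\sigma^{-1}h$, we may assume that
$$h=\sigma\tau_{n-1}\cdots\tau_1,$$
where $\tau_i$ is a power of the twist about a nonseparating curve $c_i$. We take $\tau_i$ to be supported in the interior of a closed annular neighborhood $A_i\subset\operatorname{int}F$ of $c_i$, and choose these annuli to miss a base point $p\in\del Q$.

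Fix generators $a_1,b_1,\dots,a_g,b_g$ of $\pi_1(Q,p)$ with $\del Q=\prod_l[a_l,b_l]$. Let $\widehat F$ be $F$ with its boundary capped off. The curves $a_1,c_1,\dots,c_{n-1}$ are nonzero in $H_1(\widehat F;\R)$, so a generic cohomology class vanishes on none of them. Represent such a class by a form that is zero near the disk $\widehat F\setminus\operatorname{int}Q$. This gives a closed 1-form $\beta$ on $F$, zero near $P$, whose periods satisfy
$$\beta(a_1)\neq0,\qquad \beta(c_i)\ne0\quad(1\le i\le n-1).$$
In particular $\sigma^*\beta=\beta$.

\section{Main Theorem}

\begin{definition}
Let $N=F\times\R/(x,t+n)\sim(\sigma(x),t)$ be the mapping torus of $\sigma$, with base circle of length $n$. Let $z\subset N$ be the closed orbit of $\del_t$ through $(p,0)$, and let
$$\omega_\beta=dt+\tfrac1{2\pi}\sin(2\pi t)\,\beta,$$
an integrable 1-form on $N$. Since $h=\sigma$ near $\del F$, we may identify $\del N$ with $\del M$, and we use the same slope coordinates on both.
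\end{definition}

The work is done in $N$, where we prove the following.

\begin{theorem}\label{detailed}
For $\theta$ in a small ball about $0\in\R^k$ there are smooth foliations $\cG_\theta$ of $N$, transverse to $\del_t$ and depending smoothly on $\theta$, such that:
\begin{enumerate}
\item $\cG_0$ is defined by $\omega_\beta$;
\item each annulus $A_i\times\{i\}$ lies in a leaf of $\cG_\theta$;
\item $\cG_\theta$ realizes a multislope $s(\theta)$, where $s$ is a local diffeomorphism and $s(0)=0$;
\item every leaf of $\cG_\theta$ meets $z$.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:rep} constructs the holonomy of $\cG_\theta$, and Lemma~\ref{lem:develop} constructs the foliation and gives (1) and (2). Lemma~\ref{lem:slopes} gives (3) and (4). Finally, Lemma~\ref{lem:twist} transfers foliations from $N$ to $M$. We first explain how the results of the introduction follow.

\begin{proof}[Proof of Theorem~\ref{Main} and Corollary~\ref{Maincor}]
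By Lemma~\ref{lem:twist}, $\cG_\theta$ yields a transversely oriented taut foliation $\cF_\theta$ of $M$ realizing $s(\theta)$. These multislopes fill a neighborhood $\mathcal U$ of $0$. The same lemma applies to the foliations defined by $\omega_{r\beta}$, $0\le r\le1$, which are tangent to every integer level. This deforms the fibration to $\cF_0$, and moving $\theta$ along a ray deforms $\cF_0$ to $\cF_\theta$. To keep the tangent planes close to those of the fibration, first replace $\beta$ by a small positive multiple and then shrink the ball.

If $s(\theta)$ is rational, extend $\cF_\theta$ over the filling solid tori by meridian disks. The transversal $z$ still meets every leaf.
\end{proof}

Write $N=(Q\times S^1)\cup W$, where $W$ is the mapping torus of $\sigma|_P$. The components of $\del F$ form a basis of $H_1(P)$, which $\sigma$ permutes. Hence $\lambda^1,\dots,\lambda^k,z$ form a basis of $H_1(W)$. For $\theta\in\R^k$ define a homomorphism $\chi_\theta:\pi_1W\to\R$ by
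$$\chi_\theta(\lambda^j)=\theta_j,\qquad\chi_\theta(z)=n.$$

\begin{lemma}\label{lem:rep}
For small $\theta$ there is a smooth family of homomorphisms $\rho_\theta:\pi_1N\to G$ such that $\rho_\theta(\gamma)=R_{\chi_\theta(\gamma)}$ for $\gamma\in\pi_1W$, and $\rho_0(\gamma)=E_{\beta(\gamma)}$ for $\gamma\in\pi_1F$.
\end{lemma}

\begin{proof}
The first formula defines $\rho_\theta$ on $\pi_1W$. Put $u=\chi_\theta(\del Q)$, a linear function of $\theta$, and take $X_u,Y_u$ from Lemma~\ref{lem:commutator} with $a=\beta(a_1)$ and $b=\beta(b_1)$. On $\pi_1(Q\times S^1)$ define $\rho_\theta$ by sending $z$ to the central element $R_n$, and
$$a_1\mapsto X_u,\qquad b_1\mapsto Y_u,\qquad a_l\mapsto E_{\beta(a_l)},\qquad b_l\mapsto E_{\beta(b_l)}\quad(l\ge2).$$
Both definitions send $\del Q$ to $R_u$ and $z$ to $R_n$, so van Kampen's theorem gives $\rho_\theta$. The formula for $\rho_0$ holds on the $a_l$ and $b_l$, and both of its sides are trivial on $\pi_1P$. So it holds on $\pi_1F$.
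\end{proof}

The universal cover of $N$ is $\widetilde N=\widetilde F\times\R$. The group $\pi_1F$ acts on the first factor, and $z$ acts by $(x,t)\mapsto(\widetilde\sigma^{-1}(x),t+n)$, where $\widetilde\sigma$ is the lift of $\sigma$ fixing the base point. Call a map $D:\widetilde N\to\R$ \emph{$\rho_\theta$-equivariant} if $D(\gamma y)=\rho_\theta(\gamma)(D(y))$ for all $\gamma\in\pi_1N$ and $y\in\widetilde N$.

Let $f:\widetilde F\to\R$ be a primitive of the lift of $\beta$. Then $f(\gamma x)=f(x)+\beta(\gamma)$ for $\gamma\in\pi_1F$, and $f\circ\widetilde\sigma=f$. It follows that
$$D_0(x,t)=E_{f(x)}(t)$$
is $\rho_0$-equivariant. Its differential is $E_{f(x)}'(t)\,\omega_\beta$, and $D_0=i$ on $\widetilde F\times\{i\}$ for every integer $i$.

\begin{lemma}\label{lem:develop}
For small $\theta$, the map $D_0$ extends to a smooth family of $\rho_\theta$-equivariant maps $D_\theta$, each constant on every component of the preimage of $A_i\times\{i\}$, for $1\le i\le n-1$.
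\end{lemma}

\begin{proof}
Choose one such component $\widetilde A_i\subset\widetilde F\times\{i\}$. Its stabilizer is generated by an element $\gamma_i\in\pi_1F$ representing $c_i$. The map $\rho_0(\gamma_i)=E_{\beta(c_i)}$ fixes $i$ with derivative $e^{\beta(c_i)}\ne1$. By the implicit function theorem, $\rho_\theta(\gamma_i)$ has a fixed point $t_i(\theta)$, smooth in $\theta$, with $t_i(0)=i$. We shall arrange that $D_\theta=t_i(\theta)$ on $\widetilde A_i$; equivariance takes care of the other components.

Take a smooth compactly supported function $\varphi\ge0$ on $\widetilde N$ with $\sum_\gamma\varphi(\gamma y)=1$ for all $y$, and set
$$\Lambda_\theta(y,r)=\sum_{\gamma\in\pi_1N}\varphi(\gamma y)\,\rho_\theta(\gamma)(r).$$
The sum is locally finite. For fixed $y$ it is a convex combination of increasing diffeomorphisms of $\R$, and so is itself such a diffeomorphism. Reindexing gives $\Lambda_\theta(\gamma y,\rho_\theta(\gamma)(r))=\Lambda_\theta(y,r)$. Therefore the equation
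$$\Lambda_\theta(y,D(y))=v(y)$$
sets up a bijection between smooth $\rho_\theta$-equivariant maps $D$ and smooth functions $v$ on $N$. It respects smooth dependence on $\theta$.

Let $v_0$ correspond to $D_0$. The function $\Lambda_\theta(y,t_i(\theta))$ of $y\in\widetilde A_i$ is invariant under $\gamma_i$, so it descends to $A_i\times\{i\}$, where it equals $v_0$ when $\theta=0$. These annuli are disjoint, so the functions on them extend to a smooth family of functions $w_\theta$ on $N$. Let $D_\theta$ correspond to $v_0+w_\theta-w_0$. This function equals $v_0$ when $\theta=0$ and equals $w_\theta$ on the annuli, as required.
\end{proof}

The condition $\del_tD_\theta>0$ is invariant under deck transformations and holds when $\theta=0$. Since $N$ is compact, it holds everywhere for small $\theta$. The level sets of $D_\theta$ then descend to a smooth foliation $\cG_\theta$ of $N$, transverse to $\del_t$ and hence to $\del N$. It has properties (1) and (2).

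\begin{lemma}\label{lem:slopes}
For small $\theta$, the foliations $\cG_\theta$ have properties (3) and (4).
\end{lemma}

\begin{proof}
Since $T^j\subset W$, some component of the preimage of $T^j$ has its stabilizer in the image of $\pi_1W$, where $\rho_\theta$ acts by translations. On this component $dD_\theta$ is invariant. It descends to a closed, nowhere zero 1-form that defines $\cG_\theta|_{T^j}$ and has periods given by $\chi_\theta$. So $\cG_\theta$ realizes the multislope with coordinates
$$s_j(\theta)=-\frac{\theta_j}{\chi_\theta(\mu^j)}.$$
The denominator is an affine function of $\theta$. At $\theta=0$ it is $n$ times the degree of $\mu^j$ over the base circle, which is positive. Hence the derivative of $s$ at $0$ is an invertible diagonal matrix, and (3) follows.

For (4), work in the cover $F\times\R$ of $N$. Given $(x,t)\in F\times[0,n]$, choose a smooth path in $F$ from $x$ to $p$. Lifting it to the leaf of $\cG_\theta$ through $(x,t)$ means solving an ordinary differential equation for the height. When $\theta=0$ the integers are constant solutions, so the solution exists along the whole path. By continuous dependence, this remains true for small $\theta$, nearby starting points and nearby paths to $p$. Each such lift ends on $\{p\}\times\R$, which covers $z$. Compactness of $F\times[0,n]$ now gives (4).
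\end{proof}

This proves Theorem~\ref{detailed}. It remains to insert the twists.

\begin{lemma}\label{lem:twist}
Let $\cG$ be a smooth foliation of $N$, transverse to $\del_t$ and tangent to each $A_i\times\{i\}$, all of whose leaves meet $z$. Then $\cG$ induces a transversely oriented taut foliation $\cF$ of $M$ that agrees with $\cG$ on the boundary. The tangent plane field of $\cF$ depends continuously on that of $\cG$.
\end{lemma}

\begin{proof}
For $1\le i\le n-1$, cut $N$ along $F\times\{i\}$ and glue the point $x$ on the lower side to the point $\tau_i(x)$ on the upper side. The first return map of $\del_t$ becomes $\sigma\tau_{n-1}\cdots\tau_1=h$, so the result is $M$ with its given fibration. Nothing has changed near the boundary or near $z$.

Near level $i$, use the coordinates of the lower side, extended along the flow of $\del_t$. In them we see $\cG$ for $t\le i$ and $(\tau_i\times\mathrm{id})^*\cG$ for $t\ge i$. Away from the support of $\tau_i$ these two foliations coincide. Over a small disk in $\operatorname{int}A_i$, each is a smooth family of graphs near level $i$, and both families contain the graph $t=i$. The lower half of the first family and the upper half of the second therefore form a foliation chart, with smooth plaques and continuous tangent planes. This defines $\cF$, transversely oriented by $\del_t$. Between the levels its tangent planes are those of $\cG$, which gives the last assertion.

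Identify $N$ with $M$ as sets by using the lower copy of each cut. This bijection is a local isomorphism of foliations away from the annuli, and it takes the plaques in $\operatorname{int}A_i\times\{i\}$ homeomorphically to plaques. So it takes leaves to leaves, and the closed transversal $z$ meets every leaf of $\cF$.
\end{proof}

\section{Example}\label{Example}

The foliations $\cG_\theta$ depend on the curves $c_i$, but not on how many times we twist about them. This gives neighborhoods that serve whole families of monodromies.

Fix nonseparating curves $c_1,\dots,c_r$ in $F$, repetitions allowed, and write $\tau_c$ for the Dehn twist about $c$. Call $\tau_{c_r}^{e_r}\cdots\tau_{c_1}^{e_1}$ a \emph{block}, whatever the integers $e_i$. If $h$ is a product of blocks, then $\del M_h=\del F\times S^1$, and we take each $\mu^j$ to be an $S^1$ factor.

\begin{corollary}\label{blocks}
There is an $\varepsilon>0$, depending only on $F$ and $c_1,\dots,c_r$, with the following property. If $h$ is a product of $m\ge1$ blocks, then every multislope in $(-\varepsilon/m,\varepsilon/m)^k$ is realized by a transversely oriented taut foliation of $M_h$.
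\end{corollary}

\begin{proof}
Apply Theorem~\ref{detailed} with $\sigma=\mathrm{id}$ and $n=r+1$. It gives foliations of $F\times\R/n\Z$ realizing some cube $(-\varepsilon,\varepsilon)^k$. Pull them back to $F\times\R/mn\Z$. This divides the slopes by $m$, and every leaf still meets the circle over $p$. The new foliations are tangent to $A_i\times\{i+ln\}$ for $1\le i\le r$ and $0\le l<m$. Twist along these annuli as in Lemma~\ref{lem:twist}, using one value of $l$ for each block.
\end{proof}

In the examples of Baldwin and Etnyre \cite{BE}, the fiber has genus one and two boundary components. Up to boundary twists the monodromy is $\psi^m$, and in \cite[Section 4]{KR} the map $\psi$ is written as
$$\psi=\tau_a\tau_b^{-1}\tau_c(\tau_a^3\tau_b)^{-3}$$
with $a,b,c$ nonseparating. Regard this word as one block. Corollary~\ref{blocks} gives a square of multislopes of size proportional to $1/m$, which is the same order as the lower endpoint of the region $(-\frac1{4m},\infty)^2$ found in \cite{KR}. The same square works after arbitrary changes to the exponents of the twists in each of the $m$ factors.

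\end{document}
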